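\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{{\rm e}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\bp}{\overline p}
\newcommand{\bD}{\overline D}
\newcommand{\bE}{\overline{\mathcal E}}
\newcommand{\bQ}{\overline Q}
\newcommand{\tV}{\widetilde V}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{The order of the mixing time on scale-free percolation}
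\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In scale-free percolation on the $d$-dimensional torus of side $N$, the vertices carry independent Pareto weights of index $\tau-1$, and edges appear with a probability that grows with the weights and decays with exponent $\alpha$ in the distance. We find the mixing time of the random walk on this graph up to multiplicative constants, for all $d$, $\alpha$ and $\tau$ except one critical line in dimensions $1$ and $2$. For $d=1$ this proves the conjecture of Cipriani and Salvi, with no logarithmic loss, and identifies the logarithmic factors in the other phases. It also shows that very heavy hubs slow the walk down, to a mixing time of order $(\log N)^2$. The main step is a comparison between the Dirichlet form of the graph and its average.

\noindent\emph{AMS subject classification}: 05C80, 05C81, 60J10, 60K37.
\end{abstract}
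\maketitle

\section{Introduction}
This article determines the order of the mixing time of the lazy simple random walk on scale-free percolation, on a discrete torus of any dimension.

\subsection{Scale-free percolation}
Scale-free percolation (SFP) was introduced in \cite{DHH} as a random graph that has both a geometry and a heavy-tailed degree sequence. Each vertex $x$ of a $d$-dimensional lattice receives a weight $W_x$ with tail index $\tau-1$, and $x,y$ are linked with probability $1-\exp\{-W_xW_y\|x-y\|^{-\alpha}\}$. When the degrees are finite, their tail index is $\gamma=\alpha(\tau-1)/d$. Constant weights give back long-range percolation (LRP). Long edges thus have two sources, chance and vertices of large weight (hubs), and the second dominates when $\tau<2$.

\subsection{Random walks on long-range and inhomogeneous graphs}
For LRP on a cycle of length $N$, Benjamini, Berger and Yadin \cite{BBY} found the mixing time up to polylogarithmic factors: it is $N^{\alpha-1}$ for $1<\alpha<2$ and $N^2$ for $\alpha>2$. Crawford and Sly \cite{CrS} estimated the spectral gap with the same precision for $d<\alpha<(d+2)\wedge 2d$. Two recent papers reach the exact order. Mitsche and Scali \cite{MS} obtain $N^2$ for $\alpha>(d+2)\wedge 2d$, on the giant component and without assuming nearest-neighbour edges when $d\ge2$. Baran, Hermon, \v Sarkovi\'c, Sly and Sousi \cite{BHSSS} obtain $\log N$ in $d\ge3$ for the small-world network of \cite{DGGJV}, where $\alpha=d$ and the probabilities are normalized to give a bounded mean degree. Among inhomogeneous models, the spectral gap of hyperbolic random graphs is known up to polylogarithmic factors \cite{KM}, and transience of SFP is studied in \cite{HHJ}.

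The closest work is that of Cipriani and Salvi \cite{CS}, on SFP with $d=1$. They prove a polylogarithmic upper bound for $\gamma<1$. They find the order $N^{\gamma-1}$ up to a slowly varying factor for $1<\gamma<2$, $\tau<2$, and the order $N^2$ up to a polylogarithmic factor for $\alpha,\gamma>2$. For $1<\alpha<2$, $\tau>2$ they prove a lower bound, and conjecture the upper bound $N^{\alpha-1}(\log N)^c$ \cite[Conjecture 1.1]{CS}.

\subsection{Our contribution}
The results for general $d$ are Theorems \ref{thm:small} and \ref{thm:large}. For $d=1$ they say that, with probability tending to one, the mixing time lies between two constant multiples of
\begin{enumerate}[label=(\roman*)]
\item $1$, if $\alpha<1$ and $\tau\ge2$;
\item $(\log N)^2$, if $\gamma<1$ and $\tau<2$;
\item $\log N$, if $\alpha\wedge\gamma=1$;
\item $N^{\alpha-1}$, if $1<\alpha<2$ and $\tau>2$;
\item $N^{\alpha-1}/(\log N)^2$, if $1<\alpha<2$ and $\tau=2$;
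\item $N^{\gamma-1}/\log N$, if $1<\gamma<2$ and $\tau<2$;
\item $N^2$, if $\alpha\wedge\gamma>2$.
\end{enumerate}

Item (iv) settles the conjecture in a stronger form. Items (v) and (vi) show that the logarithmic corrections are real and make the walk faster. (The polylogarithmic factors in the lower bounds of \cite{CS} are to be read with a negative exponent, as in Proposition 8.1 there.)

Item (ii) shows that the mixing time is not monotone in $\tau$: it is larger there than on the line $\gamma=1$. In this phase a vertex with $W^{\tau-1}=u$ is mostly linked to vertices with $W^{\tau-1}$ close to $N^\gamma/u$. Over two steps the logarithm of the weight changes by an amount of order one, and it has to diffuse across an interval of length of order $\log N$.

We do not determine the order on the line $\alpha\wedge d\gamma=2d$ when $d\le2$; see Remark \ref{rem:crit}.

\subsection{Techniques and outline of the paper}
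Section \ref{sec:model} contains the model and the theorems, and Section \ref{sec:prel} some general tools. The proofs are arranged as follows.
\begin{itemize}[leftmargin=*]
\item Upper bounds in (i)--(iii), Sections \ref{sec:small} and \ref{sec:one}. In most cases a bounded power of the transition matrix satisfies a minorization condition. For (ii) we slice the vertices by weight, as in \cite{CS}, and arrange the slices along a path. For $\alpha=d$, $\tau>2$ we combine expansion of small sets with a reserve of uniformly placed edges, a device also used in \cite{BHSSS}.
\item Upper bounds in (iv)--(vii), Sections \ref{sec:first} and \ref{sec:second}. We show that the Dirichlet form of the graph dominates the long-range part of its expectation, which is diagonal in the Fourier basis. As in \cite{BBY,CS} we cut the torus into chunks. The new point is that a long edge can be connected to the bulk of its chunk at a bounded cost in energy, rather than a cost given by the diameter of the chunk. For $\tau\ge2$ this is a quantitative form of the transience of LRP \cite{Ber}, which we get from a recursion for dual norms. For $\tau<2$ we move mass between weight slices.
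\item Lower bounds, Section \ref{sec:lower}. These come from explicit test functions.
\end{itemize}

\section{Model and results}\label{sec:model}

\subsection{Scale-free percolation on the torus}
Let $\T_N=(\Z/N\Z)^d$ and $n=N^d$, and let $\|x-y\|$ be the $\ell^\infty$ distance on $\T_N$. Fix $\alpha>0$ and $\tau>1$. Take independent weights $(W_x)_{x\in\T_N}$ with $\P(W_x\ge t)=t^{-(\tau-1)}$ for $t\ge1$, and independent uniform variables $\zeta_{xy}\in[0,1]$, one for each pair of vertices. The graph $G=G_N$ contains the \emph{lattice edges} $\{x,x\pm e_i\}$ and all pairs with
\[
\zeta_{xy}\le p_{xy}:=1-\exp\{-W_xW_y\|x-y\|^{-\alpha}\}.
\]
For $d=1$ this is the model of \cite{CS}. We write $x\lr y$ if $\{x,y\}$ is an edge, and $\xi_{xy}$ for the indicator of this event. The degree of $x$ is $D_x$. Moreover $D_A=\sum_{x\in A}D_x$, $D_G=D_{\T_N}$, and $D_{A,A^c}$ is the number of edges leaving $A$.

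\subsection{The random walk and its mixing time}
The lazy walk has transition probabilities $P(x,x)=1/2$ and $P(x,y)=\xi_{xy}/(2D_x)$ for $y\ne x$. It is reversible with respect to $\pi(x)=D_x/D_G$. We set
\[
\tmix=\min\big\{t:\ \max_x\|P^t(x,\cdot)-\pi\|_{\rm TV}<\tfrac14\big\},\qquad \trel=(1-\lambda_2)^{-1},
\]
where $\lambda_2$ is the second largest eigenvalue of $P$.

\subsection{Main results}
Put
\[
a=\frac\alpha d,\qquad b=\tau-1,\qquad \gamma=ab,\qquad s=a\wedge\gamma,\qquad
\kappa=\begin{cases}0&\tau>2,\\2&\tau=2,\\1&\tau<2,\end{cases}
\]
and $s_c=2\wedge(1+2/d)$. We say that \emph{the walk mixes in time $T_N$} if there are constants $0<c<C$, depending only on $d,\alpha,\tau$, such that
\[
\P\big(\tmix\in[cT_N,CT_N]\ \text{ and }\ \trel\in[cT_N,CT_N]\big)\xrightarrow{N\to\infty}1.
\]

\begin{theorem}\label{thm:small}
Let $d\ge1$ and $s\le1$. The walk mixes in time
\[
T_N=\begin{cases}1&\text{if }s<1,\ \tau\ge2,\\(\log N)^2&\text{if }s<1,\ \tau<2,\\ \log N&\text{if }s=1.\end{cases}
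\]
\end{theorem}

\begin{theorem}\label{thm:large}
Let $d\ge1$ and $s>1$, with $s\neq2$ if $d\le2$. The walk mixes in time
\[
T_N=\begin{cases}N^{d(s-1)}(\log N)^{-\kappa}&\text{if }s<s_c,\\ N^2(\log N)^{-\kappa-1}&\text{if }s=s_c,\ d\ge3,\\ N^2&\text{if }s>s_c.\end{cases}
\]
\end{theorem}

By \cite[Theorem 12.5]{LP} we have $\trel\le3\tmix$, so it suffices to bound $\tmix$ from above and $\trel$ from below. Since the two have the same order, there is no cutoff \cite[Proposition 18.4]{LP}.

\begin{remark}
The proofs for $\tau>2$ also apply when all weights equal $1$, with $s=\alpha/d$ and $\kappa=0$. For that version of LRP they remove the polylogarithmic factors from the bounds of \cite{BBY}.
\end{remark}

\begin{remark}\label{rem:crit}
On the excluded line $s=2$, $d\le2$, our proofs still give $\tmix\le CN^2$. For $d=2$ they also give $\trel\ge cN^2(\log N)^{-\kappa-1}$. The exact order there remains open. For one-dimensional LRP with $\alpha=2$, effective resistances grow with an exponent that depends on the constant in front of the linking probability \cite{DFH}, and a similar dependence is conjectured for the mixing time \cite{Bau}.
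\end{remark}

\subsection{Notation}
Positive constants $c,C$ may change from line to line and never depend on $N$, which is assumed large. We write $X\asymp Y$ for $cY\le X\le CY$, and ``w.h.p.'' for ``with probability tending to one''. We use the distance $\rho(x,y)=\|x-y\|^d\le n$. The number of $y$ with $\rho(x,y)\le r$ is of order $r$, and
\begin{equation}\label{eq:harm}
\sum_{y:\,r<\rho(x,y)\le r'}\frac1{\rho(x,y)}=2^d\log\frac{r'}r+O(1),\qquad 1\le r\le r'\le n.
\end{equation}
For a real function $f$, we denote by $f_A$ its arithmetic mean on $A$, and put $\|f\|^2=\sum_xf(x)^2$. The $L^p(\pi)$ norm is $\|f\|_{p,\pi}$. Finally,
\[
\cE(f)=\sum_{\{x,y\}}\xi_{xy}(f(x)-f(y))^2,\qquad \cE_\pi(f)=\langle f,(I-P)f\rangle_\pi=\frac{\cE(f)}{2D_G}.
\]
The forms $\cE_A$ and $\cE_{A,A'}$ count only the edges inside $A$, respectively between $A$ and $A'$.

\section{Preliminary results}\label{sec:prel}

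\subsection{Criteria for mixing}
We will use the variational formula
\begin{equation}\label{eq:var}
\trel=2\sup_{f\text{ non-constant}}\ \min_{t\in\mathbb R}\ \frac{\sum_xD_x(f(x)-t)^2}{\cE(f)}.
\end{equation}

\begin{lemma}\label{lem:doeblin}
Let $K$ be a convex combination of $P,\dots,P^T$. If $K(x,\cdot)\ge\theta\nu$ for all $x$, where $\theta>0$ and $\nu$ is a probability measure, then $\tmix\le CT/\theta$.
\end{lemma}
\begin{proof}
For $k=\lceil3/\theta\rceil$ we have $\|K^k(x,\cdot)-\pi\|_{\rm TV}\le(1-\theta)^k\le1/8$. A set with $\pi(A)\ge1/4$ is therefore hit within $kT$ steps with probability at least $1/8$ from any vertex, so its mean hitting time is at most $8kT$. For lazy reversible chains, $\tmix$ is at most a universal constant times the largest mean hitting time of such a set \cite[Theorem 1.1]{PS}; see also \cite{Oli}.
\end{proof}

The next lemma is a form of the Nash inequality method \cite{DS,GMT}.

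\begin{lemma}\label{lem:nash}
Let $u_t=\|P^t(x,\cdot)/\pi\|_{2,\pi}^2$, so that $u_0\le n^2$.
\begin{enumerate}[label=(\roman*)]
\item If $\Theta\ge1$ and $\|f\|_{2,\pi}^2\le\Theta\cE_\pi(f)+M\|f\|_{1,\pi}^2$ for all $f$, then $u_{t+1}-M\le(1-\Theta^{-1})(u_t-M)$.
\item Let $K\ge1$, $0<\delta\le1$ and $T\ge\log n$. Suppose that $\trel\le KT$ and that
\begin{equation}\label{eq:nash}
\|f\|_{2,\pi}^2\le K\big(Tm^{-\delta}\cE_\pi(f)+m\|f\|_{1,\pi}^2\big)
\end{equation}
for all $f$ and all $1\le m\le(\log n)^{1/\delta}$. Then $\tmix\le C(K,\delta)T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The densities $h_t=P^t(x,\cdot)/\pi$ satisfy $h_{t+1}=Ph_t$. As $P$ has its spectrum in $[0,1]$, we get $u_t-u_{t+1}\ge\cE_\pi(h_t)\ge(u_t-M)/\Theta$, which is (i).

For (ii), apply (i) with $m_0=(\log n)^{1/\delta}$. After $CT$ steps, $u\le2Km_0$. If $u\le4Km$, then (i) gives $u\le2Km$ after a further $3KTm^{-\delta}$ steps at most. Taking $m=m_0/2,m_0/4,\dots$ and summing a geometric series, we reach $u\le4K$ in time $CT$. From then on $u_t-1$ contracts by a factor $1-1/\trel$ at each step, and $4\|P^t(x,\cdot)-\pi\|_{\rm TV}^2\le u_t-1$.
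\end{proof}

\subsection{Blocks}
Identify $\T_N$ with $\{1,\dots,N\}^d$. Cut this box across a longest side into two halves, as equal as possible, and continue until only single vertices remain. The boxes so obtained are the \emph{blocks}; there are fewer than $2n$ of them. The sides of a block $B$ differ by a factor at most $3$, so $\rho(x,y)\le3^d|B|$ for $x,y\in B$. Each of its two halves $B_0,B_1$ has at least $|B|/3$ vertices.

For $1\le\ell\le n$, let $\cB_\ell$ be the partition of $\T_N$ into maximal blocks of cardinality at most $\ell$. These partitions are nested, and the elements of $\cB_\ell$ have cardinality at least $\ell/3$. The lattice edges alone give
\begin{equation}\label{eq:lattice}
\max_{x,y\in B}(f(x)-f(y))^2\le|B|\,\cE_B(f),\qquad \sum_{x\in B}(f(x)-f_B)^2\le C|B|^{2/d}\cE_B(f).
\end{equation}

\subsection{Preliminary results on SFP}
Let $W$ be a generic weight and
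\[
\varphi(t)=\E[1-\e^{-tW}]=\int_0^\infty\e^{-v}\big(1\wedge(t/v)^b\big)\,{\rm d}v.
\]
Then $\varphi\asymp1$ on $[1,\infty)$, while for $t\le1$
\begin{equation}\label{eq:phi}
\varphi(t)\asymp t\quad(\tau>2),\qquad\varphi(t)\asymp t\log(\e/t)\quad(\tau=2),\qquad\varphi(t)\asymp t^b\quad(\tau<2).
\end{equation}
As $t\to0$ we have $\varphi(t)\ge(1-o(1))t^{b\wedge1}$. For $b<1$ this is because $\varphi(t)\sim\Gamma(1-b)t^b$ and $\Gamma(1-b)\ge1$. Integrating \eqref{eq:phi}, the probability of a non-lattice edge at $\rho$-distance $r$ is
\begin{equation}\label{eq:pbar}
\bp(r):=\E\,\varphi(Wr^{-a})\asymp r^{-s}(\log2r)^\kappa.
\end{equation}
Given $W_x=w$, the mean of $D_x$ lies between $\bD(w):=\sum_{y\ne x}\varphi(w\rho(x,y)^{-a})$ and $\bD(w)+2d$. Summing \eqref{eq:phi},
\begin{equation}\label{eq:Dbar}
\bD(w)\asymp\begin{cases}n\,\varphi(wn^{-a})&\text{if }s<1,\\ u\,(\log(\e n/u))^{\kappa\vee1},\quad u=w^{b\wedge1}\wedge n,&\text{if }s=1,\\ w^{1/a}\wedge n&\text{if }s>1.\end{cases}
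\end{equation}

Put $U_x=W_x^b$, so that $\P(U_x\ge u)=1/u$ for $u\ge1$. Define the \emph{slices} $V_i=\{x:2^i\le U_x<2^{i+1}\}$, and let $w_n=(n\sqrt{\log n})^{1/b}$. The set of \emph{light} vertices is $\Lambda=\{x:W_x\le10^{1/b}\}$; each vertex is light with probability $0.9$.

One observation will be used repeatedly. Given $W_x$, the pairs $(W_y,\xi_{xy})$, $y\neq x$, are independent. Given $W_x$ and $W_z$, so are the triples $(W_y,\xi_{xy},\xi_{yz})$, $y\ne x,z$. Hence the Chernoff bounds \eqref{eq:chernoff} apply to sums over $y$. In particular, a count of neighbours of $x$ whose conditional mean is at least $1.5\log n$ is comparable to that mean, w.h.p.\ for all $x$ simultaneously.

\begin{lemma}\label{lem:typical}
The following hold w.h.p.
\begin{enumerate}[label=(\roman*)]
\item $\max_xW_x\le w_n$.
\item For every $i$ and every block with $|B|\ge2^i(\log n)^2$, both $|V_i\cap B|$ and $|\{x\in B:U_x\ge2^i\}|$ are of order $2^{-i}|B|$.
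\item $D_x\le C(\bD(W_x)+\log n)$ for all $x$. If $s\le1$, then $D_x\asymp\bD(W_x)\ge\log n$ for all $x$.
\item If $s\le1$ and $\tau>2$, every $x$ has at least $cD_x$ light neighbours.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) is a union bound. Item (ii) and the first part of (iii) follow from \eqref{eq:chernoff}. If $s\le1$, then $\varphi(r^{-a})\ge(1-o(1))/r$ as $r\to\infty$, so $\bD(w)\ge(2-o(1))\log n$ by \eqref{eq:harm}. This gives the rest of (iii). In (iv), the conditional mean of the number of light neighbours is at least $0.9\sum_y(1-\exp\{-W_x\rho(x,y)^{-a}\})$. This exceeds both $c\bD(W_x)$ and $1.5\log n$.
\end{proof}

From now on we work on the event of Lemma \ref{lem:typical}.

\begin{lemma}\label{lem:dense}
Condition on the weights and fix $c_0>0$. Consider at most $n^2$ pairs of sets $(A,A')$ such that $|A|,|A'|\ge c_0(\log n)^2$ and $p_{xy}\ge c_0$ for all distinct $x\in A$, $y\in A'$. W.h.p., for each of these pairs, any two vertices of $A$ have at least $c|A'|$ common neighbours in $A'$, and for all $f$
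\begin{equation}\label{eq:dense}
\sum_{x\in A}(f(x)-f_A)^2\le\frac C{|A'|}\,\cE_{A,A'}(f).
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:chernoff}. Now average the inequality $(f(x)-f(x'))^2\le2(f(x)-f(y))^2+2(f(x')-f(y))^2$ over the common neighbours $y$, and sum over $x,x'\in A$. The left side becomes $2|A|\sum_{x\in A}(f(x)-f_A)^2$, and the right side is at most $C|A||A'|^{-1}\cE_{A,A'}(f)$.
\end{proof}

\begin{lemma}\label{lem:second}
Let $Z=\sum_{\{x,y\}}c_{xy}\xi_{xy}$ with deterministic $c_{xy}\in[0,c_*]$, and let
\[
h=\max_x\sum_yc_{xy}\,\P(x\lr y\,|\,W_x=w_n).
\]
Then $\P(Z\ge\E Z+t,\ \max_xW_x\le w_n)\le(c_*+2h)\,\E Z/t^2$ for $t>0$.
\end{lemma}
\begin{proof}
Let $\xi'_{xy}=\xi_{xy}\one\{W_x,W_y\le w_n\}$. These variables are independent for disjoint pairs. For $y\ne z$, conditioning on $W_x$ gives $\E[\xi'_{xy}\xi'_{xz}]\le\E[\xi'_{xy}]\,\P(x\lr z\,|\,W_x=w_n)$. So $\sum c_{xy}\xi'_{xy}$ has variance at most $(c_*+2h)\E Z$, and Chebyshev's inequality applies.
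\end{proof}

\section{Case $s\le1$: upper bounds in Theorem \ref{thm:small}}\label{sec:small}
This section covers all cases except $s=1$, $\tau>2$, which is treated in Section \ref{sec:one}.

\subsection{The case $\tau>2$, $s<1$}
Let $q=n^{-a}/2$, so that $q\le p_{xy}$ for all pairs. Given the weights, the pairs of light vertices with $\zeta_{xy}\le q$ form an Erd\H os--R\'enyi graph $G''\subseteq G$ on $|\Lambda|\asymp n$ vertices. W.h.p.\ its degrees are of order $n^{1-a}$, and so are the degrees $D_x$ for $x\in\Lambda$. The non-lazy walk $P''$ on $G''$ therefore satisfies $P\ge cP''$ on $\Lambda\times\Lambda$.

By Theorem \ref{thm:ER}, the non-trivial eigenvalues of $P''$ have modulus at most $n^{-(1-a)/3}$. The invariant measure $\pi''$ is of order $1/n$ everywhere on $\Lambda$. Hence $(P'')^k(x,\cdot)\ge\pi''/2$ for all $x\in\Lambda$, where $k$ is a constant. With Lemma \ref{lem:typical}(iv) we get $P^{k+1}(x,\cdot)\ge c\pi''$ for all $x\in\T_N$, and Lemma \ref{lem:doeblin} gives $\tmix\le C$.

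\subsection{The case $\tau=2$, $s\le1$}
Here $s=a$. Let
\[
H=\{x:n^{0.4a}\le W_x\le n^{0.45a}\},\qquad\Sigma=\sum_{y:\,\rho(0,y)\ge n^{0.95}}\rho(0,y)^{-a}.
\]
Then $\Sigma\asymp n^{1-a}$ if $a<1$, and $\Sigma\asymp\log n$ if $a=1$. In both cases \eqref{eq:Dbar} gives $D_x\asymp W_x\Sigma\log n$ whenever $W_x\le n^{a/2}$.

We first show that w.h.p.\ $P^2(x,H)\ge c$ for all $x$. For $t\ge n^{-a}$ we have $\E[1-\e^{-tW};W\le n^{a/2}]\ge c\varphi(t)$. Since $\bD\ge c(\log n)^2$, w.h.p.\ every vertex has a fixed fraction of its neighbours in $\{W\le n^{a/2}\}$. Next, if $W_x\le n^{a/2}$, $y\in H$ and $\rho(x,y)\ge n^{0.95}$, then $p_{xy}\asymp W_xW_y\rho(x,y)^{-a}$. As $\E[W;n^{0.4a}\le W\le n^{0.45a}]\asymp\log n$, such an $x$ has on average at least $cW_x\Sigma\log n$ neighbours in $H$. So w.h.p.\ $P(x,H)\ge c$ for all such $x$, as required.

Now take distinct $x,z\in H$, and let $Y_{xz}=\sum_{y\in H}\xi_{xy}\xi_{yz}/W_y$. Given $W_x$ and $W_z$, this is a sum of independent terms bounded by $n^{-0.4a}$. Keeping the $y$ with $\rho(y,z)\ge n^{0.95}$ and using $p_{xy}\ge cW_xW_yn^{-a}$, we see that its mean is at least
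\[
cW_xW_zn^{-a}\Sigma\log n\ge cn^{-0.2a}.
\]
By \eqref{eq:chernoff}, w.h.p.\ all the $Y_{xz}$ are at least half their means. Thus
\[
P^2(x,z)\ge\frac{cY_{xz}}{W_x(\Sigma\log n)^2}\ge\frac{cW_z}{n^a\Sigma\log n},\qquad x,z\in H,
\]
where the final bound is trivial for $x=z$. Since $\sum_{z\in H}W_z\asymp n\log n$, we obtain $P^4(x,\cdot)\ge cn^{1-a}\Sigma^{-1}\nu$ for all $x$ and one probability measure $\nu$. Lemma \ref{lem:doeblin} gives $\tmix\le C$ if $a<1$, and $\tmix\le C\log n$ if $a=1$.

\subsection{The case $\tau<2$, $s=1$}
Now $p_{xy}=1-\exp\{-(U_xU_y/\rho(x,y))^{1/b}\}$. Let $\delta=1/25$ and
\[
H=\{x:n^\delta\le U_x\le n^{1-\delta}\},\qquad H'=\{x:n^{\delta/2}\le U_x<n^\delta\}.
\]
Again we first show that w.h.p.\ $P^2(x,H)\ge c$ for all $x$. A vertex with $U_x>n^{1-\delta}$ has degree at least $cn^{1-\delta}$, and there are at most $Cn^\delta$ such vertices. So from any of them the walk enters $\{U\le n^{1-\delta}\}$ in one step with probability at least $c$.

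Suppose that $U_x<n^\delta$ and $r=\rho(x,y)\in[n^{3\delta},n^{1-2\delta}]$. Given $W_x$, the probability that $x\lr y$ is at least $(1-o(1))U_x/r$. The event $U_y>n^{1-\delta}$ contributes at most $n^{\delta-1}=o(1/r)$ to it. The event $U_y<n^\delta$ contributes at most
\[
(U_x/r)^{1/b}\,\E[W;W<n^{\delta/b}]\le C\,\frac{U_x}r\Big(\frac{U_xn^\delta}r\Big)^{(1-b)/b}=o(U_x/r).
\]
By \eqref{eq:harm}, the mean number of neighbours of $x$ in $H$ is at least $(2-o(1))(1-5\delta)U_x\log n\ge1.5\,U_x\log n$. As $D_x\le CU_x\log n$, w.h.p.\ $P(x,H)\ge c$ for all such $x$. Laziness now gives $P^2(x,H)\ge c$ for every $x$.

Let $x\in H$, $z\in H'$ and $v=n/U_x$. A vertex $y$ with $U_y\in[v,2v)$ and $\rho(y,z)\le vU_z$ satisfies $p_{xy},p_{yz}\ge1-\e^{-1}$. Given $W_x$ and $W_z$, the mean number of common neighbours of this kind is at least $cU_z\ge cn^{\delta/2}$. Each of them has degree at most $Cv\log n$. Hence w.h.p.
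\[
P^2(x,z)\ge\frac{cU_z}{(U_x\log n)(v\log n)}=\frac{cU_z}{n(\log n)^2},\qquad x\in H,\ z\in H'.
\]
Since $\sum_{z\in H'}U_z\asymp n\log n$, Lemma \ref{lem:doeblin} applied to $P^4$ gives $\tmix\le C\log n$.

\subsection{The case $\tau<2$, $s<1$}\label{sec:logsq}
Let $J=\lceil\gamma\log_2n\rceil$ and $M=n^22^{-J}$. Put $\tV_i=V_i$ for $0\le i<J$, and $\tV_J=\{x:U_x\ge2^J\}$. Lemma \ref{lem:typical} gives
\begin{equation}\label{eq:slices}
|\tV_i|\asymp n2^{-i},\qquad D_x\asymp n2^{i-J}\ \ (x\in\tV_i),\qquad D_{\tV_i}\asymp M,\qquad D_G\asymp MJ.
\end{equation}
List the slices in the order $J,0,J-1,1,J-2,\dots$, and let $g_0,\dots,g_J$ be the means of $f$ on them in this order. Consecutive indices $i,j$ in the list satisfy $i+j\in\{J-1,J\}$. For such a pair $p_{xy}\ge c$ on $\tV_i\times\tV_j$, and $D_x\asymp|\tV_j|$ for $x\in\tV_i$. By Lemma \ref{lem:dense}, w.h.p.
\[
\sum_{x\in\tV_i}D_x(f(x)-f_{\tV_i})^2\le C\cE_{\tV_i,\tV_j}(f),
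\]
and at least $cM$ edges join $\tV_i$ to $\tV_j$. Applying the triangle inequality along each of these edges, we get $M(f_{\tV_i}-f_{\tV_j})^2\le C\cE_{\tV_i,\tV_j}(f)$. Let $\tilde f$ be equal to $f_{\tV_i}$ on $\tV_i$. Summing along the list,
\[
\|f-\tilde f\|_{2,\pi}^2+\frac1J\sum_{k<J}(g_{k+1}-g_k)^2\le C\cE_\pi(f).
\]
Every slice has $\pi$-measure of order $1/J$, so the Poincar\'e inequality on a path yields $\trel\le CJ^2$. Cutting the path into intervals with length of order $J/m$, we also get, for $1\le m\le\log n$,
\[
\frac1J\sum_kg_k^2\le C\Big(\frac Jm\Big)^2\frac1J\sum_k(g_{k+1}-g_k)^2+Cm\Big(\frac1J\sum_k|g_k|\Big)^2.
\]
As $J^{-1}\sum_k|g_k|\le C\|f\|_{1,\pi}$, inequality \eqref{eq:nash} holds with $\delta=1$ and $T=(\log n)^2$. Lemma \ref{lem:nash} gives $\tmix\le C(\log n)^2$.

\section{Case $s=1$, $\tau>2$: upper bound in Theorem \ref{thm:small}}\label{sec:one}
Here $a=1$. By Lemma \ref{lem:typical} and the law of large numbers, w.h.p.\ $D_x\asymp W_x\log n$ and $D_G\asymp n\log n$. In particular $\pi(x)\ge c/n$ for all $x$, and $\pi(x)\le C/n$ for light $x$.

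\subsection{Expansion of small sets}
\begin{lemma}\label{lem:spread}
For every $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that, w.h.p., $P^t(x,y)\le n^\varepsilon\pi(y)$ for all $x,y$ and all $t\ge t_0:=\lceil C_\varepsilon\log n\rceil$.
\end{lemma}
\begin{proof}
Let $|A|=k\le n^{1-\varepsilon/4}$, and count the pairs $x\in A$, $y\notin A$ with $\zeta_{xy}\le1-\e^{-1/\rho(x,y)}$. All of them are edges. For a fixed $x$ the mean count is smallest when $A$ consists of the vertices closest to $x$. So by \eqref{eq:harm} the total mean is at least $k(2\log(n/k)-C)\ge1.9\,k\log(n/k)$. There are at most $\exp\{k\log(n/k)+k\}$ sets of size $k$. The last bound in \eqref{eq:chernoff} and a union bound show that w.h.p.\ $D_{A,A^c}\ge c|A|\log n$ for all these sets. By Lemma \ref{lem:typical}(iv),
\[
D_A\le C\sum_{x\in A}\sum_{y\in\Lambda}\xi_{xy}\le C(D_{A,A^c}+D_{A\cap\Lambda})\le C(D_{A,A^c}+|A|\log n)\le CD_{A,A^c}.
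\]
Cheeger's inequality now gives $\|g\|_{2,\pi}^2\le C\cE_\pi(g)$ for every $g\ge0$ supported on at most $n^{1-\varepsilon/4}$ vertices.

Given $f$, put $\lambda=n^{\varepsilon/2}\|f\|_{1,\pi}$ and $g=(|f|-\lambda)_+$. By Markov's inequality, the support of $g$ has at most $Cn^{1-\varepsilon/2}$ vertices. Since $f^2\le g^2+2\lambda|f|$, we get $\|f\|_{2,\pi}^2\le C\cE_\pi(f)+2n^{\varepsilon/2}\|f\|_{1,\pi}^2$. Lemma \ref{lem:nash}(i) gives $u_t\le3n^{\varepsilon/2}$ for $t\ge C\log n$, from any starting point. Reversibility and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

\subsection{A reserve of uniform edges}
Since $p_{xy}\ge q:=1/(2n)$, we may realize $G$ as $G^-\cup\cR$. Here $\cR$ is an Erd\H os--R\'enyi graph with parameter $q$, independent of the weights and of $G^-$. The graph $G^-$ has the lattice edges and linking probabilities $(p_{xy}-q)/(1-q)$.

Orient each isolated edge of $\cR$ by a fair coin. This defines sets $M_1,M_2$ of tails and heads, and a bijection $\sigma:M_1\to M_2$. Let $\cR'$ consist of the other edges of $\cR$, and let $\mathcal F$ be generated by the weights, $G^-$, $\cR'$, $M_1$ and $M_2$. By symmetry, $\sigma$ is uniform given $\mathcal F$. W.h.p.\ $|M_1|\ge n/20$, all degrees in $\cR$ are $o(\log n)$, and at most $(\log n)^2$ edges belong to both $\cR$ and $G^-$.

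Let $D'_x$ be one plus the degree of $x$ in $G^-\cup\cR'$, so that $D'_x\ge D_x$. Define $Q(x,x)=1/2$, put $Q(x,y)=1/(2D'_x)$ along the edges of $G^-\cup\cR'$, and put $Q=0$ elsewhere. Then $Q$ is $\mathcal F$-measurable, $Q\le P$, and the rows of $Q$ sum to at least $1-C/\log n$.

Call $z$ \emph{poor} if less than a fraction $1/40$ of its light $G^-$-neighbours lie in $M_1$. Every $z$ has at least $cD_z\ge c\log n$ such neighbours. Given the weights, $G^-$ and $|M_1|$, the set $M_1$ is uniform, so $z$ is poor with conditional probability at most $n^{-c_1}$ for some $c_1\in(0,1)$. Apply Markov's inequality to the total $G^-$-degree of the poor vertices. It shows that w.h.p.\ they have $\pi$-measure at most $Cn^{-c_1/2}$.

Apply Lemma \ref{lem:spread} with $\varepsilon=c_1/4$. For $t_0\le t\le2t_0$, the measure $Q^t(x,\cdot)$ has mass at least $c$ and gives mass $o(1)$ to the poor vertices. If $z$ is not poor, then $Q(z,M_1\cap\Lambda)\ge c$. Thus $\bQ=t_0^{-1}\sum_{t_0<t\le2t_0}Q^t$ satisfies w.h.p.
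\begin{equation}\label{eq:Qbar}
\bQ(x,M_1\cap\Lambda)\ge c,\qquad\bQ(x,y)\le Cn^{-3/4}\qquad(x\in\T_N,\ y\in\Lambda).
\end{equation}
This is an event in $\mathcal F$, and we condition on $\mathcal F$. Let $\nu(y)=|M_2|^{-1}\sum_{w\in M_2}\bQ(w,y)$. By \eqref{eq:Qbar}, $\nu(\Lambda)\ge c_2$ for some $c_2>0$. So $\Lambda'=\{y\in\Lambda:\nu(y)\ge c_2/(2n)\}$ has $\nu(\Lambda')\ge c_2/2$. For $x\in\T_N$ and $y\in\Lambda'$ consider
\[
X_{xy}=\sum_{z\in M_1\cap\Lambda}\bQ(x,z)\,\bQ(\sigma(z),y).
\]
Its terms are at most $Cn^{-3/2}$, and its conditional mean is $\bQ(x,M_1\cap\Lambda)\nu(y)\ge c\nu(y)\ge c/n$. By Theorem \ref{thm:perm}, w.h.p.\ $X_{xy}\ge c\nu(y)$ for all such $x,y$. This remains true if we delete the at most $(\log n)^2$ terms for which $\{z,\sigma(z)\}$ is an edge of $G^-$.

For each remaining $z$ we have $Q(z,\sigma(z))=0$ and $P(z,\sigma(z))\ge c/\log n$. Keeping only the trajectories that use exactly one of these transitions, we obtain, with $T=4t_0+1$,
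\[
\frac1T\sum_{t=1}^TP^t(x,y)\ge\frac{t_0^2}T\cdot\frac c{\log n}\,\nu(y)\ge c\,\nu(y),\qquad x\in\T_N,\ y\in\Lambda'.
\]
Lemma \ref{lem:doeblin} gives $\tmix\le C\log n$.

\section{Case $s>1$: upper bound in Theorem \ref{thm:large}. First part}\label{sec:first}
Fix $\eta>0$, sufficiently small in terms of $d,\alpha,\tau$, and put
\[
L=n^{1-2\eta},\qquad L'=n^{1-\eta}.
\]
We call the blocks of $\cB_L$ \emph{chunks}, and write $\Pi f$ for the function equal to $f_S$ on each chunk $S$. The long-range part of the averaged Dirichlet form is
\[
\bE(f)=\sum_{\{x,y\}:\ \rho(x,y)\ge L'}\bp(\rho(x,y))\,(f(x)-f(y))^2.
\]

\begin{proposition}\label{prop:key}
Let $1<s<2$ and $\varepsilon=\eta(s-1)/4$. W.h.p., for all $f$,
\begin{align}
\|f-\Pi f\|^2&\le Cn^\varepsilon L^{s-1}\cE(f),\label{eq:local}\\
\bE(f)&\le C\cE(f).\label{eq:comparison}
\end{align}
\end{proposition}

We prove this in Section \ref{sec:second}. Here we deduce the upper bound from it.

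\subsection{From the counting measure to the invariant measure}
\begin{lemma}\label{lem:degree}
Let $s>1$. W.h.p.\ $D_G\le Cn$ and, for all $f$,
\[
\sum_xD_xf(x)^2\le C\big(\|f\|^2+\|f-\Pi f\|^2\log n+\cE(f)\big).
\]
\end{lemma}
\begin{proof}
For a chunk $S$ we have $\E D_S\le CL$ by \eqref{eq:pbar}. Apply Lemma \ref{lem:second} with $c_{xy}=\one_S(x)+\one_S(y)$ and $t=L$. By \eqref{eq:Dbar}, $h\le n^{1/\gamma+o(1)}$. Summed over the chunks, the error probabilities are at most $n^{1+1/\gamma+o(1)}L^{-2}$, which tends to $0$. So w.h.p.\ $D_S\le CL$ for all $S$. This gives $D_G\le Cn$ and $\sum_xD_x(\Pi f(x))^2\le C\|f\|^2$.

Let $\ell_x=W_x^{1/a}$, which is at most $w_n^{1/a}\le L$. Let $\mathcal N_x$ be the set of light neighbours of $x$ in its block of $\cB_{\ell_x}$. Within that block $p_{xy}\ge c$, so $|\mathcal N_x|$ has conditional mean at least $c\ell_x-1$. By \eqref{eq:Dbar} and \eqref{eq:chernoff}, w.h.p.\ $D_x\le C(|\mathcal N_x|+\log n)$ for all $x$.

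Put $g=f-\Pi f$. A vertex $y\in\mathcal N_x$ lies in the chunk of $x$, so $g(x)^2\le2g(y)^2+2(f(x)-f(y))^2$. Therefore
\[
\sum_x|\mathcal N_x|g(x)^2\le2\sum_{y\in\Lambda}D_yg(y)^2+4\cE(f).
\]
Light vertices have degree at most $C\log n$, and the claim follows.
\end{proof}

\subsection{Proof of the upper bound}
We treat two situations together.
\begin{enumerate}[label=(\alph*)]
\item $1<s\le s_c$ and $s<2$. Put $T=T_N$ and $\delta=s-1$.
\item Any $s>1$. Put $T=N^2$ and $\delta=1\wedge(2/d)$.
\end{enumerate}
Let $\hat f(k)$, $k\in\Z^d\cap(-N/2,N/2]^d$, be the coefficients of $f$ in the orthonormal Fourier basis, and let $|k|=\max_i|k_i|$. We claim that w.h.p., for all $f$,
\begin{equation}\label{eq:two}
\|f-\Pi f\|^2\le Tn^{-c}\cE(f),\qquad\sum_k(|k|\wedge N^{\eta/2})^{d\delta}|\hat f(k)|^2\le CT\cE(f).
\end{equation}
In (b) both bounds follow from the lattice edges, the first by \eqref{eq:lattice}. In (a) the first follows from \eqref{eq:local}. For the second we use \eqref{eq:comparison} and write $\bE(f)=\sum_k\psi(k)|\hat f(k)|^2$, where
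\[
\psi(k)=\sum_{z:\,\rho(0,z)\ge L'}\bp(\rho(0,z))\big(1-\cos(2\pi k\cdot z/N)\big).
\]
Assume that $|k|=|k_1|\ge1$, and put $R=|k|\wedge N^{\eta/2}$. Let $r=N2^{-j}$ belong to $[2N^{1-\eta},N/2]$, and consider the $z$ with $r/2<z_1\le r$ and $|z_i|\le r/2$ for $i\ge2$. For an interval $I$ of at least two integers and $|\theta|\le\pi$, the mean of $\e^{{\rm i}\theta z_1}$ over $z_1\in I$ has modulus at most $1-c(1\wedge|\theta||I|)^2$. So by \eqref{eq:pbar} these $z$ contribute at least
\[
c\,r^{-d(s-1)}(\log n)^\kappa\,(1\wedge rR/N)^2
\]
to $\psi(k)$. If $d(s-1)<2$, we keep one value $r\asymp N/R$. If $d(s-1)=2$, we keep all $r\le N/R$; there are at least $c\log n$ of them. In both cases $\psi(k)\ge cR^{d\delta}/T$, which proves \eqref{eq:two}.

Let $1\le m\le(\log n)^{1/\delta}$. There are at most $Cm$ frequencies with $|k|^d<m$, and $|\hat f(k)|^2\le n^{-1}(\sum_x|f(x)|)^2$. Hence
\[
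\|f\|^2\le CTm^{-\delta}\cE(f)+\frac{Cm}n\Big(\sum_x|f(x)|\Big)^2,\qquad\|f-f_{\T_N}\|^2\le CT\cE(f).
\]
Insert these bounds and the first bound of \eqref{eq:two} into Lemma \ref{lem:degree}. Since $D_x\ge1$ and $D_G\asymp n$, we obtain \eqref{eq:nash} and $\trel\le CT$. Lemma \ref{lem:nash} gives $\tmix\le CT$.

\section{Case $s>1$: upper bound in Theorem \ref{thm:large}. Second part}\label{sec:second}
We now prove Proposition \ref{prop:key}. For two chunks let $\rho(S,S')=\max_{x\in S,y\in S'}\rho(x,y)$, and call the pair \emph{far} if $\rho(S,S')\ge L'$. In that case $\rho(x,y)\ge\rho(S,S')/2$ for all $x\in S$, $y\in S'$. We will prove \eqref{eq:local} and construct a set $F$ of edges of $G$, with degrees $D_x^F$, such that w.h.p.:
\begin{enumerate}[label=(F\arabic*)]
\item every far pair $S,S'$ is joined by at least $cL^2\,\bp(\rho(S,S'))$ edges of $F$;
\item $\sum_xD_x^F(f(x)-\Pi f(x))^2\le C\cE(f)$ for all $f$.
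\end{enumerate}
This is enough for \eqref{eq:comparison}. Indeed, (F1) and (F2) give
\[
\bE(\Pi f)\le C\sum_{\{x,y\}\in F}(\Pi f(x)-\Pi f(y))^2\le C\cE(f)+C\sum_xD_x^F(f(x)-\Pi f(x))^2\le C\cE(f),
\]
while \eqref{eq:pbar} and \eqref{eq:local} give
\[
\bE(f-\Pi f)\le C(L')^{1-s}(\log n)^2\|f-\Pi f\|^2\le Cn^{-3\varepsilon}(\log n)^2\cE(f).
\]

\subsection{Proof of Proposition \ref{prop:key} for $\tau\ge2$}
Here $s=a\in(1,2)$. For a block $B$ put $q_B=\frac12(3^d|B|)^{-a}$. Let $G^0$ consist of the lattice edges and of the pairs with $\zeta_{xy}\le q_B$, where $B$ is the smallest block containing $x$ and $y$. Then $G^0\subseteq G$, and $G^0$ is independent of the weights. Let $\cE_B^0$ be its Dirichlet form inside $B$. On signed measures on $B$ of total mass zero, define the Hilbert norm
\[
|\!|\!|\nu|\!|\!|_B=\sup\{\nu(f):\cE_B^0(f)\le1\}.
\]
It depends only on the variables $\zeta_{xy}$ inside $B$, and it does not increase when $B$ is enlarged. With $\mu_B$ the uniform probability measure on $B$, put
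\[
R_B=|\!|\!|\mu_{B_0}-\mu_{B_1}|\!|\!|_B,\qquad r_B(x)=|\!|\!|\delta_x-\mu_B|\!|\!|_B.
\]

\begin{lemma}\label{lem:rec}
For each $p\ge2$ there is $C_p$ such that $\|R_B\|_{L^p(\P)}\le C_p|B|^{-(2-a)/2}$ and $\|r_B(x)\|_{L^p(\P)}\le C_p$, for all blocks $B$ and all $x\in B$.
\end{lemma}
\begin{proof}
Let $\omega(B)=1+\max_{x\in B}\|r_B(x)\|_{L^p}$, which equals $1$ for a single vertex. For $x\in B_0$ and $y\in B_1$ let $\chi_{xy}=\one\{\zeta_{xy}\le q_B\}$. The sum $\widehat m=\sum\chi_{xy}$ has mean $m=q_B|B_0||B_1|\asymp|B|^{2-a}$. Define
\[
\nu_0=\sum_{x,y}(\chi_{xy}-q_B)(\delta_x-\mu_{B_0}),\qquad\nu_1=\sum_{x,y}(\chi_{xy}-q_B)(\delta_y-\mu_{B_1}).
\]
Since $\sum_{x\in B_0}(\delta_x-\mu_{B_0})=0$, and likewise for $B_1$, we have the identity
\[
\widehat m\,(\mu_{B_0}-\mu_{B_1})=\sum_{x,y}\chi_{xy}(\delta_x-\delta_y)-\nu_0+\nu_1.
\]
By the Cauchy--Schwarz inequality, the first term on the right has norm at most $\widehat m^{1/2}$. Hence
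\[
\widehat mR_B\le\widehat m^{1/2}+|\!|\!|\nu_0|\!|\!|_{B_0}+|\!|\!|\nu_1|\!|\!|_{B_1}.
\]
Given the edges of $G^0$ inside $B_0$, the vector $\nu_0$ is a sum of independent centred vectors in a fixed Hilbert space. By Theorem \ref{thm:ros}, Jensen's inequality and $m\ge c$,
\[
\E|\!|\!|\nu_0|\!|\!|_{B_0}^p\le C(m^{p/2}+m)\,\frac1{|B_0|}\sum_{x\in B_0}\E\,r_{B_0}(x)^p\le Cm^{p/2}\omega(B_0)^p.
\]
The same holds for $\nu_1$. The event $\widehat m<m/2$ has probability at most $\e^{-m/8}$, and on it we use the bound $R_B\le|B|^{1/2}$ from \eqref{eq:lattice}. Altogether,
\begin{equation}\label{eq:rec}
\|R_B\|_{L^p}\le C|B|^{-(2-a)/2}\max\{\omega(B_0),\omega(B_1)\}.
\end{equation}
For $x\in B_i$ we have $r_B(x)\le r_{B_i}(x)+R_B$. Therefore
\[
\omega(B)\le\big(1+C|B|^{-(2-a)/2}\big)\max\{\omega(B_0),\omega(B_1)\}.
\]
Cardinalities grow geometrically along a chain of nested blocks, so $\omega$ is bounded. Now \eqref{eq:rec} gives the bound on $R_B$.
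\end{proof}

By Markov's inequality with a large $p$, w.h.p.\ $R_B^2\le n^\varepsilon|B|^{a-2}$ for all blocks. Decomposing the variance along the blocks of a chunk $S$,
\[
\sum_{x\in S}(f(x)-f_S)^2=\sum_{B\subseteq S,\,|B|\ge2}\frac{|B_0||B_1|}{|B|}(f_{B_0}-f_{B_1})^2\le n^\varepsilon\sum_{B\subseteq S}|B|^{a-1}\cE_B(f)\le Cn^\varepsilon L^{a-1}\cE_S(f).
\]
The last step uses that the blocks containing a given edge form a chain. This proves \eqref{eq:local}.

To construct $F$, put $\ell=(L')^{a-1}n^{-3\varepsilon}$ and let $A(x)$ be the block of $\cB_\ell$ containing $x$. By Lemma \ref{lem:rec} there is a constant $K_0$ with $\P(r_{A(x)}(x)\le K_0)\ge1/2$. Call $x$ \emph{regular} if $r_{A(x)}(x)\le K_0$ and $W_x\le n^\varepsilon$. Let $F$ consist of all edges that join two regular vertices lying in a far pair of chunks.

The total weight of the regular vertices of a chunk is a sum of independent contributions, one from each block of $\cB_\ell$, each at most $\ell n^\varepsilon$. Its mean is at least $cL\,\E[W;W\le n^\varepsilon]\asymp L(\log n)^{\kappa/2}$. As $a<2$, the ratio $L/(\ell n^\varepsilon)$ is a positive power of $n$. So w.h.p.\ this total weight is at least $cL(\log n)^{\kappa/2}$ in every chunk.

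Condition on the weights and on the variables $\zeta_{xy}$ inside the chunks. The possible edges of $F$ are then independent, with probabilities of order $W_xW_y\rho(x,y)^{-a}$. The mean number of them between a far pair is at least
\[
cL^2(\log n)^\kappa\rho(S,S')^{-a}\asymp L^2\,\bp(\rho(S,S'))\ge cn^{2-a-4\eta}.
\]
So (F1) follows from \eqref{eq:chernoff}.

The mean number of edges of $F$ touching a given $A\in\cB_\ell$ is at most $C\ell n^{2\varepsilon}(L')^{1-a}=Cn^{-\varepsilon}$. By the first bound in \eqref{eq:chernoff}, w.h.p.\ no $A\in\cB_\ell$ is touched by more than $\lceil2/\varepsilon\rceil$ of them. For a regular $x\in A\subseteq S$,
\[
(f(x)-f_S)^2\le2K_0^2\,\cE_A(f)+\frac2{|A|}\sum_{y\in A}(f(y)-f_S)^2.
\]
It follows that
\[
\sum_xD_x^F(f(x)-\Pi f(x))^2\le C\cE(f)+C\ell^{-1}\|f-\Pi f\|^2.
\]
Since $n^\varepsilon L^{a-1}=\ell$, property (F2) follows from \eqref{eq:local}.\qed

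\subsection{Proof of Proposition \ref{prop:key} for $\tau<2$}
Here $s=\gamma\in(1,2)$ and $p_{xy}=1-\exp\{-(U_xU_y/\rho(x,y)^\gamma)^{1/b}\}$. We apply Lemma \ref{lem:dense} to all pairs $(V_i\cap B,V_j\cap B)$ for which $B$ is a block and
\begin{equation}\label{eq:adm}
|B|\ge2^{i\vee j}(\log n)^2,\qquad|B|^\gamma\le2^{i+j+2}.
\end{equation}
For a chunk $S$ put
\[
\mathcal Q_{i,S}(g)=2^i\sum_{x\in V_i\cap S}g(x)^2,\qquad\mathcal Q_{*,S}(g)=\sum_{x\in S}g(x)^2.
\]
We call two such forms \emph{equivalent} if, for all $g$, each is at most $C$ times the other plus $CL^{\gamma-1}\cE_S(g)$. Let $\lambda=\log_2L$ and $I=[\lambda/4,\ 2\gamma\lambda/(2+\gamma)]$. Because $1<\gamma<2$, the point $\gamma\lambda/2$ lies in $I$ at distance at least $c\lambda$ from both endpoints, with $c$ depending only on $\gamma$.

\begin{lemma}\label{lem:transport}
W.h.p., $\mathcal Q_{i,S}$ is equivalent to $\mathcal Q_{*,S}$, uniformly over the chunks $S$ and the integers $i\in I$.
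\end{lemma}
\begin{proof}
Suppose that $c\lambda\le i\le2\gamma\lambda/(2+\gamma)$. Put $j=\lfloor\gamma i/2\rfloor$ and $\ell=2^{(i+j)/\gamma}$. Then $\ell\le L$. Also $\ell2^{-i}$ is at least a positive power of $n$, because $1/\gamma+1/2>1$. So every $A\in\cB_\ell$ satisfies \eqref{eq:adm}, and each $x\in V_i\cap A$ has at least $c\ell2^{-j}$ neighbours in $V_j\cap A$. Averaging over them,
\[
g(x)^2\le\frac{C2^j}\ell\sum_{y\in V_j\cap A}\xi_{xy}\big(g(y)^2+(g(x)-g(y))^2\big).
\]
Multiply by $2^i$, sum over the at most $C\ell2^{-i}$ vertices of $V_i\cap A$, and then sum over $A\subseteq S$. As $2^{i+j}/\ell=\ell^{\gamma-1}$, this gives
\[
\mathcal Q_{i,S}(g)\le C\mathcal Q_{j,S}(g)+C\ell^{\gamma-1}\cE_S(g).
\]
The same argument works with $i$ and $j$ exchanged, so the two forms are equivalent.

Starting from $i\in I$, a bounded number of these steps leads to an index $j$ with $c\lambda\le j\le(\gamma-1)\lambda/5$. Now take $\ell=2^{2j}$. On each $A\in\cB_\ell$, the counting measure and the measure $2^j\one_{V_j}$ both have mass of order $\ell$. By \eqref{eq:lattice}, $g(x)^2\le2g(y)^2+2\ell\cE_A(g)$ for all $x,y\in A$. So each of $\mathcal Q_{j,S}(g)$ and $\mathcal Q_{*,S}(g)$ is at most $C$ times the other plus $C\ell^2\cE_S(g)$. Finally, $\ell^2\le L^{\gamma-1}$.
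\end{proof}

The index $i_*=\lfloor\gamma\lambda/2\rfloor$ belongs to $I$, and \eqref{eq:adm} holds with $B=S$ and $i=j=i_*$. By \eqref{eq:dense},
\[
\min_t\mathcal Q_{i_*,S}(f-t)\le C2^{2i_*}L^{-1}\cE_S(f)\le CL^{\gamma-1}\cE_S(f).
\]
Lemma \ref{lem:transport} turns this into $\mathcal Q_{*,S}(f-f_S)\le CL^{\gamma-1}\cE_S(f)$, which implies \eqref{eq:local}. A second application gives
\begin{equation}\label{eq:trace}
\mathcal Q_{i,S}(f-f_S)\le CL^{\gamma-1}\cE_S(f),\qquad i\in I.
\end{equation}

For a far pair $S,S'$ let $m=\lceil\gamma\log_2\rho(S,S')\rceil$. Put into $F$ all edges between $V_i\cap S$ and $V_{m-i}\cap S'$, for every $i$ with $|i-m/2|\le\eta\log_2n$. Since $\eta$ is small, all these indices lie in $I$. Each value of $i$ provides at least $cL^22^{-m}$ pairs of vertices, and each pair is an edge with probability at least $1-\e^{-1}$. There are at least $c\log n$ values of $i$, and $L^22^{-m}\ge cn^{2-\gamma-4\eta}$. So w.h.p.\ every far pair is joined by at least $cL^2\rho(S,S')^{-\gamma}\log n$ edges of $F$. By \eqref{eq:pbar}, this is (F1).

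A vertex $x\in V_i\cap S$ has at most $CL2^i\rho(S,S')^{-\gamma}$ edges of $F$ going to a given chunk $S'$. Summing over $S'$, we get $D_x^F\le C2^i(L')^{1-\gamma}$. By \eqref{eq:trace},
\[
\sum_xD_x^F(f(x)-\Pi f(x))^2\le C(L')^{1-\gamma}\sum_{i\in I}\sum_S\mathcal Q_{i,S}(f-f_S)\le Cn^{-\eta(\gamma-1)}(\log n)\,\cE(f).
\]
This proves (F2).\qed

\section{Lower bounds}\label{sec:lower}
For $s<1$ and $\tau\ge2$ the bound $\trel\ge1$ suffices. In the other cases we choose a test function in \eqref{eq:var}.

\subsection{Lower bound for $s<1$, $\tau<2$}
In the notation of Section \ref{sec:logsq}, let $f=|i-J/2|$ on $\tV_i$. For $x\in\tV_i$ and $y\in\tV_j$ we have $|f(x)-f(y)|\le|i+j-J|$. We claim that, given $W_x$, the mean number of non-lattice neighbours of $x$ in $\tV_j$ is at most
\[
Cn2^{i-J}\,2^{-c|i+j-J|}.
\]
If $i+j\ge J$, this follows from $\P(y\in\tV_j)\le2^{-j}$. If $i+j<J$, choose $1<\theta<\min\{1/b,1/\gamma\}$. Then $p_{xy}\le(2^{i+j+2}\rho(x,y)^{-\gamma})^\theta$ for $y\in\tV_j$, and summing over $y$ gives the bound $Cn2^{-j}2^{\theta(i+j-J)}$, as claimed.

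Thus $\sum_y\xi_{xy}(f(x)-f(y))^2$ has conditional mean at most $Cn2^{i-J}$. Its terms are at most $J^2$, while $n2^{i-J}\ge n^{1-\gamma}/2$. By \eqref{eq:chernoff}, w.h.p.\ the sum is at most $Cn2^{i-J}$ for every $x$. By \eqref{eq:slices} we get $\cE(f)\le CMJ$ and $\min_t\sum_xD_x(f(x)-t)^2\ge cMJ^3$. Hence $\trel\ge cJ^2$.

\subsection{Lower bound for $s\ge1$, except $d=1$, $s\ge2$}
Let $f(x)=\cos(2\pi x_1/N)$. Then $\cE(f)\le4\pi^2Z$, where $Z=N^{-2}\sum_{\{x,y\}}\xi_{xy}\|x-y\|^2$. Each of the sets $\{f\ge1/2\}$ and $\{f\le-1/2\}$ contains a block $B$ with $|B|\ge cn$.

If $s>1$, we use $D_B\ge cn$. If $s=1$, then $D_B\ge cn(\log n)^{\kappa+1}$. For $\tau>2$ this follows from $D_x\ge c\log n$. For $\tau\le2$ it holds because each slice with $2^i\le\sqrt n$ contributes at least $cn(\log n)^\kappa$, by \eqref{eq:Dbar} and Lemma \ref{lem:typical}. Consequently
\begin{equation}\label{eq:lower}
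\trel\ge cn/Z\quad(s>1),\qquad\trel\ge cn(\log n)^{\kappa+1}/Z\quad(s=1).
\end{equation}

Suppose first that $s\le1+2/d$. By \eqref{eq:pbar},
\[
\E Z\asymp n(\log n)^\kappa N^{-2}\sum_{z\ne0}\|z\|^{2-ds}\asymp n^{2-s}(\log n)^{\kappa+\iota},
\]
where $\iota=1$ if $s=1+2/d$ and $\iota=0$ otherwise. In the range under consideration this tends to infinity. By \eqref{eq:phi}, $\varphi(w_nr^{-a})\le Cn(\log n)^{\kappa-1/2}r^{-s}$ for $1\le r\le n$. So Lemma \ref{lem:second} applies with $c_*=1$ and $h\le C+C\E Z/\sqrt{\log n}$. It follows that $Z\le2\E Z$ w.h.p., and \eqref{eq:lower} gives the required bounds.

Suppose now that $s>1+2/d$, so that $\sum_{z\in\Z^d\setminus\{0\}}\|z\|^2\,\bp(\|z\|^d)<\infty$. The edges longer than $\log n$ contribute $o(n)$ to $\E[N^2Z]$, hence w.h.p.\ at most $n$ to $N^2Z$. The other edges contribute at most $Cn$ w.h.p., by Lemma \ref{lem:second} with $c_*$ and $h$ polylogarithmic. So $Z\le Cn/N^2$, and $\trel\ge cN^2$.

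\subsection{Lower bound for $d=1$, $s>2$}
We use cut edges, as in \cite{BBY,CS}. Assign to each non-lattice edge a shortest arc joining its endpoints. Call a lattice edge a \emph{cut} if it lies on none of these arcs, and a \emph{local cut} if it lies on none of those of length at most $\log N$.

The absence of an edge is decreasing in the weights and increasing in the variables $\zeta$. By the Harris inequality, a lattice edge is a local cut with probability at least $\prod_{r\ge2}(1-\bp(r))^r$. This is positive because $\sum_rr\,\bp(r)<\infty$. These events are independent at distances greater than $3\log N$. By Chebyshev's inequality, w.h.p.\ each quarter of the cycle contains at least $cN$ local cuts. The arcs longer than $\log N$ have expected total length $o(N)$. So w.h.p.\ each quarter contains at least $k=\lceil cN/2\rceil$ cuts.

Let $f$ increase by one across $k$ cuts in the first quarter, decrease by one across $k$ cuts in the third quarter, and be constant across all other lattice edges. Non-lattice edges do not contribute to $\cE(f)$, so $\cE(f)=2k$. The values of $f$ on the second and fourth quarters differ by $k$. Hence \eqref{eq:var} gives $\trel\ge cNk\ge cN^2$.

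This completes the proofs of Theorems \ref{thm:small} and \ref{thm:large}.

\appendix
\section{Inequalities used in the proofs}
Let $X$ be a sum of independent $[0,1]$-valued variables, or a hypergeometric variable, with mean $m$. For $t\ge m$ and a universal $c_0>0$, the Chernoff bounds \cite{Hoe} give
\begin{equation}\label{eq:chernoff}
\P(X\ge t)\le(\e m/t)^t,\qquad\P(X\le m/2)\le\e^{-m/8},\qquad\P(X\le c_0m)\le\e^{-0.9m}.
\end{equation}

\begin{theorem}[{\cite[Theorem 2]{CR}}]\label{thm:ER}
Consider the Erd\H os--R\'enyi graph with $m$ vertices and parameter $q$, where $mq/\log m\to\infty$. W.h.p.\ all eigenvalues of the non-lazy simple random walk, except the largest, have modulus at most $C\sqrt{\log m/(mq)}$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 1.1]{Cha}}]\label{thm:perm}
Let $a_{ij}\in[0,1]$ for $1\le i,j\le m$, let $\sigma$ be a uniform permutation, and put $X=\sum_ia_{i\sigma(i)}$. Then $\P(|X-\E X|\ge t)\le2\exp\{-t^2/(4\E X+2t)\}$ for all $t>0$.
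\end{theorem}

\begin{theorem}[Rosenthal's inequality, see \cite{Pin}]\label{thm:ros}
Let $X_i$ be independent centred random vectors in a Hilbert space, and let $p\ge2$. With $C_p$ depending only on $p$,
\[
\E\Big\|\sum_iX_i\Big\|^p\le C_p\Big(\Big(\sum_i\E\|X_i\|^2\Big)^{p/2}+\sum_i\E\|X_i\|^p\Big).
\]
\end{theorem}

\end{document}
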